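\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\bg}{\bar g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Einstein flow map in an arbitrary gauge]{Non-uniform continuity, in every gauge, of the flow map associated to the Einstein vacuum equations}
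\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B30, 35L72, 35Q76, 83C05}
\keywords{Einstein equations; Flow map; Non-uniform continuity; Gauge invariance.}

\begin{document}

\begin{abstract}
We show that no choice of gauge makes the local flow map of the Einstein vacuum equations uniformly continuous in $H^s\times H^{s-1}$. This holds near every smooth datum without Killing fields on a closed manifold of dimension $n\geq3$, for all $s>n/2$ with $s\geq2$. We construct two bounded sequences of smooth vacuum spacetimes whose initial data approach each other, while the data induced on later slices stay apart, however the slices and their coordinates are chosen within natural bounds. The estimate is sharp: for $s>n/2+1$ and $s-1\leq r\leq s$, the best H\"older exponent that any gauge achieves with values in $H^r\times H^{r-1}$ is $s-r$.
\end{abstract}

\maketitle

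\section{Introduction and the main result}\label{Sec:1}

This paper deals with the Cauchy problem for the Einstein vacuum equations
\begin{equation}\label{EVE}
\Ric(g)=0\qquad\text{in $M:=[0,T]\times\Sigma$},
\end{equation}
where $\Sigma$ is a closed connected manifold of dimension $n\geq3$. An initial datum $z=(\gamma,k)$ consists of the metric and the second fundamental form of $\{t=0\}$, and it is subject to the constraints
\begin{equation}\label{CE}
{\rm Scal}_\gamma-|k|_\gamma^2+(\tr_\gamma k)^2=0,\qquad {\rm div}_\gamma k-d\tr_\gamma k=0.
\end{equation}
Data are measured in $X^s:=H^s\times H^{s-1}$, and we assume throughout that
\begin{equation}\label{RS}
s>n/2\qquad\text{and}\qquad s\geq2.
\end{equation}
For $s>n/2+1$ the solution depends continuously on the data, both in wave gauge \cite{CB09,HKM77} and in the constant mean curvature, spatially harmonic gauge \cite{AM03}. We ask whether there is a gauge in which the dependence is uniformly continuous on small balls, as it is for every equation that can be solved in $X^s$ by the contraction principle.

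In fixed coordinates, quasilinear equations typically fail to have this property. Kato \cite{Ka75} observed that the flow map of the Burgers equation is not H\"older continuous. Non-uniform continuity was later proved for the Benjamin--Ono equation \cite{KT05}, the Camassa--Holm equation \cite{HKM10}, and the incompressible and compressible Euler equations \cite{HM10,KT17}. Matioc \cite{Ma14} found the same behavior for a parabolic problem, the porous medium equation. However, such results may say more about the coordinates than about the equation. In Lagrangian variables the incompressible Euler and Camassa--Holm flows depend smoothly on the data \cite{EM70,Mi02}. The Wasserstein contractivity recalled in \cite{Ma14} means that the one-dimensional porous medium flow even contracts the $L_p$-distances between Lagrangian maps. The question left by these examples is whether non-uniform continuity can survive \emph{every} change of coordinates, including those that depend on the solution.

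For \eqref{EVE} this is the only form of the question with a geometric meaning, since there are no preferred coordinates. The choice of gauge is also known to matter. When $n=3$, local existence in $H^2$ fails in wave coordinates \cite{EL17}, whereas in the maximal foliation the time of existence is controlled by the $L_2$-norm of the curvature \cite{KRS15}. We prove that the loss of one derivative in the dependence on the data is of a different nature: no gauge removes any part of it. We are not aware of an earlier non-uniform continuity theorem for \eqref{EVE}, or of one for any evolution equation that allows arbitrary solution-dependent coordinates.

We follow the scheme used in \cite{KT05,HKM10,Ma14}. The same high-frequency waves are placed on two nearby backgrounds, and the resulting approximate solutions are compared with exact ones. The waves come from geometric optics, which for \eqref{EVE} goes back to Choquet-Bruhat \cite{CB69}; see \cite{HL24,To22} for exact solutions of much larger amplitude. Two further ideas are needed, because a change of coordinates can undo the displacement of a single wave, and can exploit the periodicity of a cosine. First, we send waves in $2n$ directions and perturb the speed of light anisotropically, so that no point of the second spacetime sees the same $2n$ phases as a given point of the first. Recognizing points by the light that reaches them is familiar from inverse problems \cite{KLU18}. Second, as with the pseudo-noise codes used in ranging, we build the wave profiles from random signs, so that a displaced wave is uncorrelated with the original one. The mismatch is then detected by the curvature tensor.

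To state the result we need some terminology. Certain gauges restrict the initial data, so we allow none, one, or both of the conditions
\begin{equation}\label{GC}
\tr_\gamma k-\tau=0,\qquad \gamma^{ij}\big(\Gamma^l_{ij}[\gamma]-\widehat\Gamma^l_{ij}\big)=0
\end{equation}
to be added to \eqref{CE}. Here $\tau$ is a given smooth function and $\widehat\Gamma$ a given smooth symmetric connection. Let $F(z)$ collect the left-hand sides of the chosen equations. Let $Y^\sigma$ be the space in which the components \eqref{CE} belong to $H^{\sigma-2}$ and the components \eqref{GC} to $H^{\sigma-1}$, and set
\[
\cS:=\{z=(\gamma,k)\in X^s\,:\,\gamma>0,\ F(z)=0\}.
\]
We call $z\in\cS$ \emph{regular} if $DF(z):X^s\to Y^s$ is onto. If only \eqref{CE} is imposed, a smooth datum is regular exactly when its development has no Killing field \cite{FM73,Mo75}.

Fix a smooth regular $z_0=(\gamma_0,k_0)\in\cS$ and write its development as $\bg=-dt^2+\gamma(t)$. For smooth $z\in\cS$, let $g[z]$ be the solution of \eqref{EVE} with datum $z$, with unit lapse and zero shift at $t=0$, which satisfies the wave gauge condition
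\begin{equation}\label{WG}
g^{ab}\big(\Gamma^c_{ab}[g]-\Gamma^c_{ab}[\bg]\big)=0.
\end{equation}
This condition serves only to label the points of the development. Let $\pi:M\to\Sigma$ be the projection. A \emph{slice} of a Lorentz metric $g$ on $M$ is a smooth spacelike embedding $\iota:\Sigma\to M$ such that $\pi\circ\iota$ is a diffeomorphism. It specifies a Cauchy surface together with coordinates on it, and it induces data $\iota^*[g]=(\tilde\gamma,\tilde k)$. The slice is \emph{$A$-admissible} if these data and the future unit normal $\nu$ satisfy
\begin{equation}\label{ADM}
\|\iota^*[g]\|_{X^s}\leq A,\qquad \tilde\gamma\geq A^{-1}\gamma_0,\qquad |\nu|\leq A.
\end{equation}
Our main result reads as follows.

\begin{thm}[Non-uniform continuity in every gauge]\label{MT}
Assume \eqref{RS} and let $z_0\in\cS$ be smooth and regular. There exists $T>0$ such that, for all $\delta\in(0,T]$ and $\e>0$, there are $C>0$ and two sequences of smooth data $(z_\la)_{\la\geq\la_0},(z'_\la)_{\la\geq\la_0}\subset\cS$, indexed by the large integers $\la$, with the following properties. The solutions $g[z_\la]$ and $g[z_\la']$ exist on $M$, are bounded in $C([0,T],H^s)\cap C^1([0,T],H^{s-1})$, and converge to $\bg$ in $C^1(M)$. Moreover,
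\begin{equation}\label{A1}
\|z_\la-z_0\|_{X^s}+\|z'_\la-z_0\|_{X^s}\leq\e,\qquad \|z_\la-z_\la'\|_{X^s}\leq C\la^{-1},
\end{equation}
but for every $A\geq1$ and $r\in[s-1,s]$
\begin{equation}\label{A2}
\liminf_{\la\to\infty}\ \la^{s-r}\inf_{\iota,\iota'}\big\|\iota^*\big[g[z_\la]\big]-\iota'^*\big[g[z'_\la]\big]\big\|_{X^r}>0.
\end{equation}
The infimum is taken over all $A$-admissible slices $\iota$ of $g[z_\la]$ with image in $[\delta,T]\times\Sigma$ and all $A$-admissible slices $\iota'$ of $g[z'_\la]$.
\end{thm}

At a given small positive value of its time function, a gauge selects one slice in each development. To express the theorem in these terms, let $\cU_\e$ be the set of smooth $z\in\cS$ such that $\|z-z_0\|_{X^s}\leq\e$, the solution $g[z]$ exists on $M$, and $\|g[z]-\bg\|_{C^1(M)}\leq\e$. If $s>n/2+1$, this set contains all smooth data in a neighborhood of $z_0$ in $\cS$.

\begin{cor}[The optimal modulus of continuity]\label{C:1}
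For each $z\in\cU_\e$ choose, in any way, a slice $\iota_z$ of $g[z]$ with image in $[\delta,T]\times\Sigma$. Set $\Psi(z):=\iota_z^*\big[g[z]\big]$ and, for $r\in[s-1,s]$,
\[
\mu_r(d):=\sup\big\{\|\Psi(z)-\Psi(z')\|_{X^r}\,:\,z,z'\in\cU_\e,\ \|z-z'\|_{X^s}\leq d\big\}.
\]
\begin{itemize}
\item[(i)] If all the slices $\iota_z$ are $A$-admissible for some $A$, then $\mu_r(d)\geq c\,d^{s-r}$ for some $c>0$ and all small $d>0$.
\item[(ii)] If $s>n/2+1$, then $\Psi:\cU_\e\to X^s$ is not uniformly continuous. Here no admissibility is assumed.
\item[(iii)] If $s>n/2+1$, $\e$ is small, and $t\in[\delta,T]$, then the choice $\iota_z(x)=(t,x)$ gives $\mu_r(d)\leq Cd^{s-r}$.
\end{itemize}
\end{cor}

Two remarks describe the scope of these statements.

\begin{rem}\label{R:1}
By (i), no gauge with admissible slices has a flow map that is Lipschitz from $X^s$ to $X^r$ for some $r>s-1$. Thus none of them, whether local or nonlocal, reduces \eqref{EVE} to a problem that can be solved by Picard iteration in $X^s$. By (iii), the wave gauge is already optimal. The range \eqref{RS} contains every subcritical exponent if $n\geq4$. If $n=3$ it contains $s=2$, the regularity of bounded $L_2$ curvature.
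\end{rem}

\begin{rem}\label{R:2}
Data without Killing fields are generic among those of constant mean curvature \cite[Theorem 1.3]{BCS05}. Smooth data are dense among the regular ones, by Remark \ref{R:3}, so the theorem applies inside every open subset of $\cS$ that contains a regular datum. When both conditions \eqref{GC} are imposed, an example of a regular datum is $k_0=\gamma_0$ with $\gamma_0$ hyperbolic, $\tau=n$ and $\widehat\Gamma=\Gamma[\gamma_0]$. Indeed, there are no Killing fields, and lapse and shift variations act on \eqref{GC} by a triangular operator with invertible diagonal entries $\Delta-n$ and $\Delta-(n-1)$. We do not treat noncompact $\Sigma$, or slices beyond the time $T$.
\end{rem}

\paragraph{\bf Notation}
The constants $C$ and $c$ are positive and independent of $\la$ and of the small parameter $\eta$ introduced below. Norms are taken with respect to $\gamma_0$ on $\Sigma$ and $dt^2+\gamma_0$ on $M$. We write $\nabla$ for the Levi-Civita connection of $\bg$, and $\|u\|_{H^\sigma}=\|\Lambda^\sigma u\|_{L_2}$ with $\Lambda:=(1-\Delta_{\gamma_0})^{1/2}$. The sign of $k$ is fixed by $\p_t\gamma=2k$ in Gaussian coordinates. For fields on $M$ or $\Sigma$, the relation $u=\cO(\la^a)$ means that the derivatives of each order $l\geq0$ are bounded by $C_l\la^{a+l}$.

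We use the standard product and composition estimates in Sobolev spaces, cf. \cite{Ta91}. In particular, for $a,b\in\{0,1,2\}$ with $a+b\leq2$,
\begin{align}
\|uv\|_{H^{\sigma-a-b}}&\leq C\|u\|_{H^{s-a}}\|v\|_{H^{\sigma-b}}&&\text{if $1\leq\sigma\leq s$},\label{P1}\\
\|uv\|_{H^{\sigma-a-b}}&\leq C\big(\|u\|_{H^{s-a}}\|v\|_{H^{\sigma-b}}+\|u\|_{H^{\sigma-a}}\|v\|_{H^{s-b}}\big)&&\text{if $\sigma\geq s$}.\label{P2}
\end{align}
Finally, we fix
\[
q:=\lfloor s\rfloor\geq2,\qquad m:=q+n+1,\qquad 0<\alpha<\min\{1,s-n/2\}.
\]

\paragraph{\bf Outline}
Section \ref{Sec:2} contains the construction of the backgrounds, the phases, the profiles, and the approximate solutions. In Section \ref{Sec:3} we pass to exact solutions and estimate their curvature and their admissible slices. Theorem \ref{MT} and Corollary \ref{C:1} are proved in Section \ref{Sec:4}.

\section{Initial data and approximate solutions for \eqref{EVE}}\label{Sec:2}

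Under \eqref{WG}, the equations \eqref{EVE} take the form
\begin{equation}\label{RE}
\cN(g):=g^{ab}\nabla_a\nabla_bg-Q(g,\nabla g)=0,
\end{equation}
where $Q$ is smooth and depends also on the point of $M$. The initial values are $g=-dt^2+\gamma$ and
\begin{equation}\label{IV}
\begin{gathered}
\p_tg_{ij}=2k_{ij},\qquad \p_tg_{00}=-2\tr_\gamma k+\beta_0(x,\gamma),\\
\p_tg_{0i}=\gamma^{jl}\big(\p_j\gamma_{li}-\tfrac12\p_i\gamma_{jl}\big)+\beta_i(x,\gamma),
\end{gathered}
\end{equation}
with smooth functions $\beta_a$ determined by \eqref{WG}. We need the following classical facts, cf. \cite{CB09,HKM77,Ta91}.

\begin{thm}[Well-posedness in wave gauge]\label{T:1}
For smooth $z\in\cS$, the problem \eqref{RE}--\eqref{IV} has a unique smooth local solution $g[z]$, and this solution is Ricci-flat. It can be continued within $M$ as long as it stays in a small $C^1$-neighborhood of $\bg$. If $\sigma>n/2+1$, then for $z$ close to $z_0$ in $X^\sigma$ it exists on $M$ and depends continuously on $z$ in $C([0,T],H^\sigma)\cap C^1([0,T],H^{\sigma-1})$. Smooth families of such data give smooth families of solutions.
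\end{thm}

We first correct approximate solutions of $F=0$. The method is that of Fischer and Marsden \cite{FM73}. Let $P:=DF(z_0)$. After identifying $X^s$ and $Y^s$ with $L_2$ by powers of $\Lambda$, the operator $P$ becomes a pseudodifferential operator of order zero. Up to nonzero factors in each component, its principal symbol at a unit covector $\xi$ consists of the relevant components of
\begin{equation}\label{SY}
(\dot\gamma,\dot k)\mapsto\Big(\tr\dot\gamma-\dot\gamma(\xi,\xi),\ \ \dot k(\xi,\cdot)-\xi\tr\dot k,\ \ \tr\dot k,\ \ \dot\gamma(\xi,\cdot)-\tfrac12\xi\tr\dot\gamma\Big).
\end{equation}
This map is onto, and it vanishes when $\dot\gamma$ and $\dot k$ are trace-free and annihilate $\xi$. Since $z_0$ is regular, $PP^*$ is elliptic and invertible. Hence $R:=P^*(PP^*)^{-1}$ is a pseudodifferential right inverse of $P$, bounded from $Y^\sigma$ to $X^\sigma$ for all $\sigma\in\R$.

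\begin{lemma}[Solving the constraints]\label{L:C}
There is a smooth map $\Pi$ from a ball around $z_0$ in $X^s$ to $\cS$ with $\Pi(z_0)=z_0$ and $D\Pi(z_0)=I-RP$. It maps smooth pairs to smooth data, and smooth families to smooth families. For smooth $z$ it satisfies
\begin{align}
\|\Pi(z)-z\|_{X^\sigma}&\leq C\|F(z)\|_{Y^\sigma}\qquad\text{for $1\leq\sigma\leq s$},\label{C1}\\
\|\Pi(z)-z\|_{X^{m+1}}&\leq C\big(\|F(z)\|_{Y^{m+1}}+\|z-z_0\|_{X^{m+1}}\|F(z)\|_{Y^s}\big).\label{C2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{P1}, $F$ is smooth near $z_0$. As $PR=I$, the implicit function theorem provides a smooth solution $u=u(z)\in Y^s$ of $F(z+Ru)=0$ with $u(z_0)=0$. Set $y:=Ru$ and $\Pi(z):=z+y$.

For the regularity we use Angenent's parameter trick \cite{An90}. Let $z$ be smooth. Let $\chi_a$ be the time-one flow of $\sum a_iZ_i$, where finitely many smooth vector fields $Z_i$ span every tangent space. Then $\chi_a^*u$ depends continuously on $a$ and solves the equation obtained by pulling back $z,\tau,\widehat\Gamma$ and conjugating $R$ with $\chi_a^*$. The conjugates of $R$ form a smooth family of pseudodifferential operators, so this equation depends smoothly on $a$. By the implicit function theorem, $a\mapsto\chi_a^*u\in Y^s$ is smooth near $0$. All iterated Lie derivatives of $u$ therefore belong to $Y^s$, and $u$ is smooth. The same argument applies with additional parameters.

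For $\zeta$ near $z_0$, the estimate \eqref{P1} gives
\[
\|(DF(\zeta)-P)y\|_{Y^\sigma}\leq C\|\zeta-z_0\|_{X^s}\|y\|_{X^\sigma},\qquad 1\leq\sigma\leq s.
\]
By \eqref{P2}, this remains true for $\sigma=m+1$ if $C\|\zeta-z_0\|_{X^{m+1}}\|y\|_{X^s}$ is added on the right. We insert these bounds in the identity
\[
y=-RF(z)-R\int_0^1\big(DF(z+\vartheta y)-P\big)y\,d\vartheta.
\]
Since $\|y\|_{X^s}\leq C\|z-z_0\|_{X^s}$ is small, absorbing terms on the left yields \eqref{C1} and then \eqref{C2}.
\end{proof}

\begin{rem}\label{R:3}
Let $z_*\in\cS$ be regular but not smooth. If $R$ is built at a smooth pair close to $z_*$, then $DF(z_*)R$ is close to the identity, and the first two paragraphs of the proof apply near $z_*$. Applying $\Pi$ to smooth approximations of $z_*$ shows that $z_*$ is a limit of smooth regular data.
\end{rem}

We next choose the backgrounds. In a coordinate chart, take a smooth compactly supported symmetric tensor $e\neq0$ that is trace-free and annihilates $dx^1$, both with respect to $\gamma_0$. This is possible because $n\geq3$. For $w_N:=(e\cos(Nx^1),0)$, formula \eqref{SY} shows that $\|Pw_N\|_{Y^0}\to0$ as $N\to\infty$, and so $\|RPw_N\|_{X^0}\to0$. For a fixed large $N$, the smooth pair
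\[
\dot z=(\dot\gamma,\dot k):=w_N-RPw_N\in\ker P
\]
is therefore such that $\dot\gamma$ is not a multiple of $\gamma_0$ at some point $x_*$. After rescaling $\dot z$ and choosing new coordinates centered at $x_*$, we have
\begin{equation}\label{AN}
(\gamma_0)_{ij}(x_*)=\delta_{ij},\qquad \dot\gamma_{11}(x_*)-\dot\gamma_{22}(x_*)=1.
\end{equation}
For $0\leq\eta\leq\eta_0$, with $\eta_0$ small, we set
\[
z^\eta=(\gamma^\eta,k^\eta):=\Pi(z_0+\eta\dot z),\qquad g^\eta:=g[z^\eta].
\]
These fields are jointly smooth in $\eta$ and the point, $g^0=\bg$, and $\p_\eta z^\eta|_{\eta=0}=\dot z$.

Let $J:=\{\pm1,\dots,\pm n\}$, and let $\cB$ be a small closed coordinate ball centered at $x_*$. For $T$ small and $j\in J$, the eikonal problem
\begin{equation}\label{EI}
(g^\eta)^{ab}\p_a\varphi_j^\eta\p_b\varphi_j^\eta=0,\qquad \p_t\varphi^\eta_j<0,\qquad \varphi_{\pm i}^\eta(0,x)=\pm x^i
\end{equation}
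has a solution near $[0,T]\times\cB$ that is smooth in $(\eta,t,x)$. We extend it smoothly to $M$. The next lemma says that the phases of $g^\eta$ cannot be realigned with those of $g^0$.

\begin{lemma}[Separation of the phases]\label{L:P}
If $\cB$, $T$ and $\eta_0$ are small enough, then
\begin{equation}\label{SP}
\max_{j\in J}\big|\varphi_j^\eta(p')-\varphi_j^0(p)\big|\geq\frac{t\eta}{20}
\end{equation}
for all points $p=(t,x)$ and $p'$ of $[0,T]\times\cB$ and all $\eta\in[0,\eta_0]$.
\end{lemma}

\begin{proof}
Let $\Phi^\eta:=(\varphi_j^\eta)_{j\in J}$, measured in the maximum norm. At $(0,x_*)$ we have $d\varphi^0_{\pm i}=-dt\pm dx^i$, so $d\Phi^0$ is injective there. Also, $\Phi^\eta=\Phi^0$ at $t=0$. Hence, on a small cylinder and for small $\eta$,
\[
|\Phi^\eta(p')-\Phi^\eta(p)|\geq c_1|p'-p|,\qquad |\Phi^\eta(p)-\Phi^0(p)|\leq C_1t\eta.
\]
Denoting the left-hand side of \eqref{SP} by $d$, we obtain $c_1|p'-p|\leq d+C_1t\eta$.

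Consider now $H^\eta:=\varphi_1^\eta+\varphi_{-1}^\eta-\varphi_2^\eta-\varphi_{-2}^\eta$. It vanishes at $t=0$, and $dH^0(0,x_*)=0$. Since $\p_t\varphi_{\pm i}^\eta=-\sqrt{(\gamma^\eta)^{ii}}$ at $t=0$, it follows from \eqref{AN} that $\p_\eta\p_tH^\eta(0,x_*)=1$ for $\eta=0$. After shrinking $\cB$, $T$ and $\eta_0$, we may assume that
\[
\p_\eta\p_tH^\eta\geq\tfrac12,\qquad |dH^\eta|\leq c_1\min\{1,1/(4C_1)\}.
\]
Then
\[
\frac{t\eta}2\leq H^\eta(p)-H^0(p)\leq|H^\eta(p)-H^\eta(p')|+4d\leq5d+\frac{t\eta}4,
\]
which is \eqref{SP}.
\end{proof}

We turn to the profiles. Fix $\theta\in C_c^\infty((-1,1))$ with $\theta''=1$ on $[-1/2,1/2]$. Given signs $\omega_{j\ell}\in\{\pm1\}$, put
\[
f_j(u):=\sum_{\ell\in\Z}\omega_{j\ell}\,\theta(u-\ell),\qquad \kappa(u,u'):=\sum_{\ell\in\Z}\theta''(u-\ell)\theta''(u'-\ell).
\]
Each $f_j$ is bounded together with all its derivatives. It is essential that the signs in the following lemma are chosen before the functions $\psi_\la$ and $\psi'_\la$.

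\begin{lemma}[Decorrelation of the profiles]\label{L:D}
The signs can be chosen so that the following holds. Let $(\psi_\la)$ and $(\psi_\la')$ be bounded in $C^{1,\alpha}(\Sigma)$, let $(b_\la)$ be bounded in $C^\alpha(\Sigma)$, and assume that $|d\psi_\la|\geq c>0$ on $\supp b_\la$. Then, for all $i,j\in J$,
\begin{equation}\label{DC}
\int_\Sigma b_\la\big[f_i''(\la\psi_\la)f_j''(\la\psi'_\la)-\delta_{ij}\,\kappa(\la\psi_\la,\la\psi_\la')\big]\,dx\to0
\end{equation}
as $\la\to\infty$ through any sequence of integers.
\end{lemma}

\begin{proof}
Let the signs be independent and uniformly distributed, and set $L:=\la^{\alpha/3}$. Fix $N\in\N$. For $|a|,|a'|\leq N\la$, $N^{-1}\leq|v|\leq N$ and $|v'|\leq N$, define
\[
Z:=\frac1L\int_0^L\big[f_i''(a+vu)f_j''(a'+v'u)-\delta_{ij}\,\kappa(a+vu,a'+v'u)\big]\,du.
\]
Then $Z=\sum c_{\ell\ell'}\omega_{i\ell}\omega_{j\ell'}$, where the sum runs over $(i,\ell)\neq(j,\ell')$ and
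\[
c_{\ell\ell'}:=\frac1L\int_0^L\theta''(a+vu-\ell)\theta''(a'+v'u-\ell')\,du.
\]
We have $|c_{\ell\ell'}|\leq CN/L$ and $\sum|c_{\ell\ell'}|\leq C$, so that $\mathbb EZ^2\leq2\sum c_{\ell\ell'}^2\leq CN/L$. Bonami's inequality \cite{Bo70} states that $(\mathbb E|Z|^p)^{1/p}\leq(p-1)(\mathbb EZ^2)^{1/2}$ for $p\geq2$ and every polynomial $Z$ of degree two in independent signs. With $p=144/\alpha$ we get
\[
\mathbb P\big(|Z|>L^{-1/4}\big)\leq C_NL^{-p/4}=C_N\la^{-12}.
\]
The function $Z$ is Lipschitz in $(a,a',v,v')$ with constant $CL$, and the parameter set has an $L^{-2}$-net of at most $C_N\la^{10}$ points. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{SZ}
\sup_{a,a',v,v'}|Z|\to0\quad\text{as $\la\to\infty$},\qquad\text{for all $N\in\N$ and $i,j\in J$}.
\end{equation}
We fix signs for which \eqref{SZ} holds.

To prove \eqref{DC}, we may assume that $b_\la$ is supported in a chart and absorb the volume density into $b_\la$. Divide the chart into cubes of side $L/\la$. In each cube that meets $\supp b_\la$, pick a point of this support. Replace $b_\la$ by its value at that point, and $\psi_\la,\psi'_\la$ by their first order Taylor polynomials. The integrand changes by at most
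\[
C(L/\la)^\alpha+C\la(L/\la)^{1+\alpha},
\]
which tends to zero. At the chosen point, some partial derivative of $\psi_\la$ is bounded away from zero. On each segment of the cube in that direction, the mean of the new bracket is of the form $Z$, with $N$ independent of $\la$. Thus \eqref{DC} follows from \eqref{SZ} and Fubini's theorem.
\end{proof}

It remains to choose the amplitudes. Write the linearization of $\cN$ at $g^\eta$ as
\[
\mathcal L^\eta=(g^\eta)^{ab}\nabla_a\nabla_b+\mathsf b^a\nabla_a+\mathsf c,
\]
where $\mathsf b^a$ and $\mathsf c$ are smooth endomorphisms. Let $e_j^\eta$ be a nowhere vanishing symmetric tensor on $\cB$, smooth in $(\eta,x)$, which is trace-free and annihilates $dx^{|j|}$ with respect to $\gamma^\eta$. Let $\chi$ be a cutoff function supported in the interior of $\cB$, with $\chi(x_*)=1$. We define symmetric tensors $a_j^\eta$ on $M$ by the transport equations
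\begin{equation}\label{TE}
2(g^\eta)^{ab}\p_a\varphi_j^\eta\nabla_ba_j^\eta+\big((g^\eta)^{ab}\nabla_a\nabla_b\varphi_j^\eta+\mathsf b^a\p_a\varphi_j^\eta\big)a_j^\eta=0,\qquad a_j^\eta|_{t=0}=\chi e_j^\eta,
\end{equation}
where the initial value has no $dt$-components. For a covector $\xi$ and a symmetric tensor $a$, let
\[
W(\xi,a)_{bcde}:=\tfrac12\big(\xi_c\xi_da_{be}+\xi_b\xi_ea_{cd}-\xi_b\xi_da_{ce}-\xi_c\xi_ea_{bd}\big),
\]
and set $W_j^\eta:=W(d\varphi_j^\eta,a_j^\eta)$. Clearly $W_j^0(0,x_*)\neq0$. We now fix $T$, and a ball $\cB'\subset\cB$ centered at $x_*$, so small that
\begin{equation}\label{TT}
\supp a_j^\eta\subset[0,T]\times{\rm int}\,\cB,\qquad W_j^0\neq0\ \text{ at every point of }[0,T]\times\overline{\cB'}.
\end{equation}
This choice does not involve $\delta$, $\e$ or $A$.

For a small constant $\rho>0$, the approximate solutions are
\begin{equation}\label{AS}
G_\la^\eta:=g^\eta+h_\la^\eta,\qquad h_\la^\eta:=\rho\la^{-s}\sum_{j\in J}a_j^\eta f_j(\la\varphi_j^\eta).
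\end{equation}
The corresponding perturbation of the initial datum is
\[
w_\la^\eta:=\rho\la^{-s}\sum_{j\in J}\Big(a_j^\eta f_j(\la\varphi_j^\eta),\ \frac\la2\,\p_t\varphi_j^\eta\,a_j^\eta f_j'(\la\varphi_j^\eta)\Big)\Big|_{t=0}.
\]

\begin{lemma}[Estimates for the approximate solutions]\label{L:A}
We have
\begin{equation}\label{EA}
h_\la^\eta=\cO(\la^{-s}),\qquad \cN(G_\la^\eta)=\cO(\la^{-s}).
\end{equation}
For $1\leq\sigma\leq m+1$, and with $C$ independent of $\rho$,
\begin{gather}
\|w_\la^\eta\|_{X^\sigma}\leq C\rho\la^{\sigma-s},\qquad\|w_\la^\eta-w_\la^0\|_{X^s}\leq C\eta,\label{EW}\\
\|F(z^\eta+w_\la^\eta)\|_{Y^\sigma}\leq C\la^{\sigma-s-1}.\label{EF}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $h_\la^\eta$ is immediate. By \eqref{EI} and \eqref{TE},
\[
\mathcal L^\eta h_\la^\eta=\rho\la^{-s}\sum_jf_j(\la\varphi_j^\eta)\mathcal L^\eta a_j^\eta=\cO(\la^{-s}).
\]
The nonlinear terms in $\cN(G_\la^\eta)$ are $\cO(\la^{2-2s})$, and $2-2s\leq-s$. This proves \eqref{EA}. The bounds \eqref{EW} follow by interpolation between integer orders. For the second one we use that the phases at $t=0$ do not depend on $\eta$.

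By \eqref{SY}, applied at $z^\eta$, and the choice of $e_j^\eta$, the leading terms of $DF(z^\eta)w_\la^\eta$ vanish. The nonlinear terms are again $\cO(\la^{2-2s})$. Hence the components \eqref{GC} of $F(z^\eta+w_\la^\eta)$ are $\cO(\la^{-s})$. Up to $\cO(\la^{-s})$, the components \eqref{CE} are sums of terms
\[
\la^{1-s}\,b\,f_j'(\pm\la x^i)=\pm\p_i\big(\la^{-s}\,b\,f_j(\pm\la x^i)\big)+\cO(\la^{-s})
\]
with smooth $b$ supported in $\cB$. This gives \eqref{EF} for integers $\sigma\geq1$, and interpolation gives the rest.
\end{proof}

\section{Exact solutions and error estimates}\label{Sec:3}

If $\rho$ and $\eta_0$ are small, \eqref{EW} allows us to define the smooth data and solutions
\[
z_\la^\eta:=\Pi(z^\eta+w_\la^\eta)=:z^\eta+w_\la^\eta+y_\la^\eta\in\cS,\qquad g_\la^\eta:=g[z_\la^\eta].
\]
Lemmas \ref{L:C} and \ref{L:A} and interpolation yield
\begin{equation}\label{EY}
\|y_\la^\eta\|_{X^\sigma}\leq C\la^{\sigma-s-1},\qquad1\leq\sigma\leq m+1.
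\end{equation}
For $s\leq n/2+1$, Theorem \ref{T:1} does not give a time of existence independent of $\la$. We obtain one together with the error estimate.

\begin{lemma}[The error $g_\la^\eta-G_\la^\eta$]\label{L:E}
For large $\la$, the solution $g_\la^\eta$ exists on $M$. With $v:=g_\la^\eta-G_\la^\eta$ and $U:=(v,\nabla v)$, we have
\begin{equation}\label{EU}
\max_{t\in[0,T]}\|\nabla^lU(t)\|_{L_2}\leq C\la^{l-s},\qquad0\leq l\leq m.
\end{equation}
For $0\leq l\leq q$, the functions $U_l^*(x):=\max_{t\in[0,T]}|\nabla^lU(t,x)|$ satisfy
\begin{equation}\label{EM}
\|U_l^*\|_{L_2(\Sigma)}\leq C\la^{l-s+1/2},\qquad\|U_l^*\|_{L_\infty(\Sigma)}\leq C\la^{l-s+n/2}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the indices $\la$ and $\eta$ from $g,G,h,w,y$, and use the norm
\[
\|U\|_*:=\sum_{l=0}^m\la^{-l}\|U\|_{H^l},\qquad\text{for which}\qquad\|U\|_{L_\infty}\leq C\la^{n/2}\|U\|_*.
\]
Since $s\geq2$, the field $V:=(G,\nabla G,\nabla^2G)$ is $\cO(1)$. Let $H$ be a smooth function of $(t,x,V,U)$ and assume that $\|U\|_{L_\infty}$ is at most a small constant $c_0$. The chain rule and the Gagliardo--Nirenberg inequalities give, for spatial derivatives,
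\begin{equation}\label{MO}
\big\|(\la^{-1}\p)^a[H(t,x,V,U)]\,(\la^{-1}\p)^bU\big\|_{L_2}\leq C\|U\|_*,\qquad|a|+|b|\leq m.
\end{equation}

We first estimate $U(0)$. If the pair $z^\eta+w$ is inserted in \eqref{IV}, the resulting values of $(g,\nabla g)$ differ from those of $(G,\nabla G)$ at $t=0$ by $\cO(\la^{-s})$. For $\p_tg_{ij}$ this is the definition of $w$. For $\p_tg_{0a}$ it holds because the terms of order $\la^{1-s}$ in \eqref{IV} vanish by the choice of $e_j^\eta$, while $\p_th_{0a}=\cO(\la^{-s})$ at $t=0$. Adding $y=(y_1,y_2)$ changes these values by a smooth function of $x$, of fields that are $\cO(1)$, and of $(y_1,\p y_1,y_2)$, which vanishes when the last argument does. By \eqref{EY}, $\|(y_1,\p y_1,y_2)\|_*\leq C\la^{-s}$. Arguing as for \eqref{MO}, we conclude that $\|U(0)\|_*\leq C\la^{-s}$.

Subtracting $\cN(G)$ from $\cN(g)=0$ gives
\begin{equation}\label{EV}
g^{ab}\nabla_a\nabla_bv=H(t,x,V,U)U-\cN(G)
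\end{equation}
with a smooth $H$. We divide by $g^{00}$ and apply up to $m$ spatial derivatives $\la^{-1}\p$. The first derivatives of $g^{ab}/g^{00}$ are smooth functions of $(t,x,V,U)$, so all commutator terms are covered by \eqref{MO}. As long as $\|U\|_{L_\infty}\leq c_0$, the metric $g$ is $C^1$-close to $\bg$, and the energy inequality for the wave equation and \eqref{EA} imply
\[
\|U(t)\|_*\leq C\|U(0)\|_*+C\int_0^t\big(\|U(t')\|_*+\la^{-s}\big)\,dt'.
\]
Gronwall's lemma gives $\|U(t)\|_*\leq C\la^{-s}$. Since $s>n/2$, it follows that $\|U(t)\|_{L_\infty}\leq C\la^{n/2-s}<c_0/2$ for large $\la$. By continuity and Theorem \ref{T:1}, the solution exists and obeys these bounds on all of $[0,T]$.

Using \eqref{EV} repeatedly, we can write $\la^{-l}\nabla^lU$ as $\cO(\la^{-s})$ plus a sum of products of a bounded function with one or more factors $(\la^{-1}\p)^bU$ of total order at most $l$. The Gagliardo--Nirenberg inequalities then give \eqref{EU}. The second bound in \eqref{EM} follows from the Sobolev inequality. The first follows by integrating over $\Sigma$ the inequality
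\[
(U_l^*)^2\leq C\int_0^T\big(|\nabla^lU|^2+|\nabla^lU|\,|\nabla^{l+1}U|\big)\,dt.\qedhere
\]
\end{proof}

Next we show that the waves are visible in the curvature on every spacelike hyperplane.

\begin{lemma}[The curvature of $g_\la^\eta$]\label{L:R}
The covariant Riemann tensor satisfies
\begin{equation}\label{ER}
\Rm(g_\la^\eta)=\Rm(g^\eta)+\rho\la^{2-s}\sum_{j\in J}f_j''(\la\varphi_j^\eta)W_j^\eta+\mathcal E_\la^\eta,
\end{equation}
where $\big\|\max_t|\mathcal E_\la^\eta|\big\|_{L_2(\Sigma)}\leq C\la^{3/2-s}$. At each point of $[0,T]\times\overline{\cB'}$, the restriction of $W_j^0$ to any $\bg$-spacelike hyperplane is nonzero.
\end{lemma}

\begin{proof}
The tensor $\Rm(g)_{bcde}$ equals
\[
\tfrac12\big(\nabla_c\nabla_dg_{be}+\nabla_b\nabla_eg_{cd}-\nabla_b\nabla_dg_{ce}-\nabla_c\nabla_eg_{bd}\big)
\]
plus a smooth function of $(t,x,g,\nabla g)$. Hence \eqref{ER} holds with $|\mathcal E_\la^\eta|\leq C(\la^{1-s}+|U|+|\nabla U|)$, and \eqref{EM} gives the stated bound.

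Let $S_j$ be the Ricci contraction of $W_j^0$ with respect to $\bg$. Both $g_\la^0$ and $\bg$ are Ricci-flat, and $|g_\la^0-\bg|\leq C(\la^{-s}+|U|)$. Contracting \eqref{ER}, we find that $\sum_jf_j''(\la\varphi_j^0)S_j\to0$ in $L_2(\{t\}\times\Sigma)$ for each $t$. By Lemma \ref{L:D}, the square of this norm equals
\[
\sum_j\int_{\{t\}\times\Sigma}\kappa(\la\varphi_j^0,\la\varphi_j^0)|S_j|^2\,dx+o(1).
\]
As $\kappa(u,u)\geq1$, we get $S_j=0$ for all $j$.

Fix a point of $[0,T]\times\overline{\cB'}$ and a unit timelike vector $\nu$, and write $\xi=d\varphi_j^0$ and $a=a_j^0$. Since $\xi$ is null and nonzero, $\xi(\nu)\neq0$. Adding a tensor $\xi\otimes\zeta+\zeta\otimes\xi$ to $a$ does not change $W(\xi,a)$, so we may assume that $a(\nu,\cdot)=0$. The equation $S_j=0$ is equivalent to $a(\xi^\sharp,\cdot)=\frac12(\tr a)\xi$. Evaluating it at $\nu$ gives $\tr a=0$, and hence $a(\xi^\sharp,\cdot)=0$. Let $e\neq0$ be the orthogonal projection of $\xi^\sharp$ onto $\nu^\perp$. For $X,X'\in\nu^\perp\cap\ker\xi$ we have
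\[
W(\xi,a)(e,X,e,X')=-\tfrac12\xi(e)^2a(X,X'),\qquad\xi(e)\neq0.
\]
If $W(\xi,a)$ vanished on $\nu^\perp$, we would obtain $a=0$, contrary to \eqref{TT}.
\end{proof}

The conditions \eqref{ADM} concern the induced data and the normal. The last lemma of this section turns them into bounds on the embedding itself.

\begin{lemma}[Estimates for admissible slices]\label{L:S}
Let $\eta=\eta_\la\to0$, and let $\iota=\iota_\la$ be an $A$-admissible slice of $g_\la^\eta$. Then the following hold uniformly for large $\la$.
\begin{itemize}
\item[(a)] The tangent planes of $\iota$ lie in a compact set of $\bg$-spacelike hyperplanes, and $\iota$, $\pi\circ\iota$ and $(\pi\circ\iota)^{-1}$ are Lipschitz.
\item[(b)] The map $\iota$ is bounded in $C^{1,\alpha}\cap H^q$.
\end{itemize}
Consequently, the pullbacks by $\iota$ of a bounded set of smooth covariant tensors on $M$ are bounded in $C^\alpha\cap H^{q-1}$.
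\end{lemma}

\begin{proof}
By \eqref{EA} and \eqref{EM}, $g_\la^\eta\to\bg$ in $C^1(M)$. Together with $|\nu|\leq A$, this gives the first assertion in (a). For vectors $X$ tangent to the slice, the quantities $g_\la^\eta(X,X)^{1/2}$, $|X|$ and $|d\pi X|$ are then comparable. By \eqref{ADM} and $s>n/2$, the metric $\tilde\gamma$ is comparable to $\gamma_0$, and (a) follows.

We may therefore cover $\Sigma$ by a fixed finite family of coordinate balls, each of which is mapped into a chart from a fixed finite atlas of $M$. On such a ball the Gauss--Weingarten equations read
\[
\p_i\p_j\iota^c+\Gamma^c_{ab}\p_i\iota^a\p_j\iota^b=\Gamma^l_{ij}[\tilde\gamma]\p_l\iota^c+\tilde k_{ij}\nu^c,\qquad
\p_i\nu^c+\Gamma^c_{ab}\p_i\iota^a\nu^b=\tilde k_i^{\,l}\p_l\iota^c,
\]
where $\Gamma=\Gamma[g_\la^\eta]$. Thus the bounded frame $E:=(\p\iota,\nu)$ satisfies
\begin{equation}\label{GW}
\p E=\mathcal AE-(\Gamma\circ\iota)(E,E),
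\end{equation}
with $\mathcal A$ bounded in $H^{s-1}$ and $\Gamma$ bounded. As $H^{s-1}\subset L_{n/(1-\alpha)}$, Morrey's inequality shows that $E$ is bounded in $C^\alpha$.

Put $N:=q-1\geq1$. We claim that
\begin{equation}\label{CL}
\|\p^l\mathcal A\|_{L_{2N/(l+1)}}+\|(\p^l\Gamma)\circ\iota\|_{L_{2N/(l+1)}}\leq C,\qquad0\leq l\leq N-1.
\end{equation}
For $\mathcal A$ this is the Sobolev embedding. Indeed, $s-1-l-\frac n2\big(1-\frac{l+1}N\big)$ is affine in $l$ and positive at $l=-1$ and $l=N-1$. For $\Gamma$, interpolation in \eqref{EM} gives
\[
\|U_l^*\|_{L_{2N/l}}\leq C\la^{\,l-s+\frac l{2N}+\frac n2\left(1-\frac lN\right)}\leq C,\qquad0\leq l\leq N,
\]
because the exponent is affine in $l$ and negative at $l=0$ and $l=N$. Since $G_\la^\eta$ is bounded in $C^q$, we can bound $|\p^l\Gamma|$ by a constant plus a sum of products $C\prod_iU_{l_i}^*\circ\pi$ with $\sum l_i\leq l$. H\"older's inequality and (a) now give \eqref{CL}.

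Differentiating \eqref{GW} $N-1$ times, we write $\p^NE$ as a sum of products of one factor from \eqref{CL} with factors $\p^{l_i}E$, where $\sum l_i=N-1-l$. The Gagliardo--Nirenberg inequalities give $\|\p^{l_i}E\|_{L_{2N/l_i}}\leq C\|E\|_{H^N}^{l_i/N}$. Therefore
\[
\|E\|_{H^N}\leq C\big(1+\|E\|_{H^N}\big)^{(N-1)/N}.
\]
The left-hand side is finite because $\iota$ is smooth, so it is bounded. This proves (b). The last assertion follows from the composition estimate in $H^{q-1}\cap L_\infty$.
\end{proof}

\section{Proof of the main result}\label{Sec:4}

\begin{proof}[Proof of Theorem \ref{MT}]
Given $\delta$ and $\e$, we set
\[
\eta:=\frac{40}{\delta\la},\qquad z_\la:=z_\la^0,\qquad z_\la':=z_\la^{\eta}.
\]
By \eqref{EW} and \eqref{EY}, the bounds \eqref{A1} hold if $\rho$ is fixed small enough and $\la$ is large. Existence on $M$, boundedness, and convergence in $C^1(M)$ follow from \eqref{EA} and Lemma \ref{L:E}.

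To prove \eqref{A2}, let $\iota=\iota_\la$ and $\iota'=\iota'_\la$ be any slices as in the theorem, defined along any sequence $\la\to\infty$. Denote the induced data by $\tilde z$ and $\tilde z'$, and put
\[
D:=\iota^*\Rm(g_\la^0)-\iota'^*\Rm(g_\la^\eta).
\]
By the Gauss equation, $\iota^*\Rm(g_\la^0)$ is the Riemann tensor of $\tilde\gamma$ plus a quadratic expression in $\tilde k$, and likewise for $\iota'$. The pairs satisfying the first two conditions in \eqref{ADM} form a convex set. Hence \eqref{P1} gives
\begin{equation}\label{GA}
\|D\|_{H^{r-2}}\leq C\|\tilde z-\tilde z'\|_{X^r}.
\end{equation}
We introduce
\[
\psi_j:=\varphi_j^0\circ\iota,\qquad\psi_j':=\varphi_j^\eta\circ\iota',\qquad K_j:=\iota^*W_j^0,\qquad K_j':=\iota'^*W_j^\eta.
\]
By Lemma \ref{L:S}, the functions $\psi_j,\psi_j'$ are bounded in $C^{1,\alpha}\cap H^2$, and the tensors $K_j,K'_j$ are bounded in $C^\alpha\cap H^1$. A nonzero null covector does not vanish on a spacelike hyperplane. By Lemma \ref{L:S}(a) and $\eta\to0$, we thus have $|d\psi_j|\geq c$ on $\supp K_j$ and $|d\psi_j'|\geq c$ on $\supp K_j'$. Lemmas \ref{L:R} and \ref{L:S} give the decomposition
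\begin{equation}\label{DD}
D=\rho\la^{2-s}D_0+D_1+D_2,\qquad\|D_1\|_{H^{q-1}}\leq C,\qquad\|D_2\|_{L_2}\leq C\la^{3/2-s},
\end{equation}
where $D_1:=\iota^*\Rm(g^0)-\iota'^*\Rm(g^\eta)$ and
\[
D_0:=\sum_{j\in J}\big(K_jf_j''(\la\psi_j)-K_j'f_j''(\la\psi_j')\big).
\]

We first bound $D_0$ from below. Expanding the square and applying Lemma \ref{L:D} to each term, we obtain
\begin{equation}\label{SQ}
\|D_0\|_{L_2}^2=\int_\Sigma\sum_{j\in J}\sum_{\ell\in\Z}\big|K_j\theta''(\la\psi_j-\ell)-K_j'\theta''(\la\psi_j'-\ell)\big|^2\,dx+o(1).
\end{equation}
The set $\Omega:=(\pi\circ\iota)^{-1}(\cB')$ has measure at least $c$. On it, $|K_j|\geq c$ for all $j$, by Lemma \ref{L:R}, Lemma \ref{L:S}(a) and compactness. Let $x\in\Omega$. If $\iota'(x)\notin[0,T]\times\cB$, then $K_j'(x)=0$ for every $j$, and we pick any $j$. Otherwise, Lemma \ref{L:P} provides an index $j$ with
\[
|\la\psi_j(x)-\la\psi_j'(x)|\geq\frac{\la\delta\eta}{20}=2.
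\]
In both cases, let $\ell$ be an integer nearest to $\la\psi_j(x)$. The term with indices $(j,\ell)$ in \eqref{SQ} then equals $|K_j(x)|^2$. Consequently, for large $\la$,
\begin{equation}\label{LB}
\|D_0\|_{L_2}\geq c_2>0,
\end{equation}
where $c_2$ depends on the slices only through $A$.

Next we check that $D_0$ is concentrated at frequencies of order $\la$. Differentiation gives $\|D_0\|_{H^1}\leq C\la$. On $\supp K_j$ we can write
\[
f_j''(\la\psi_j)=\la^{-1}|d\psi_j|^{-2}\big\langle d\psi_j,\,d[f_j'(\la\psi_j)]\big\rangle,
\]
and $|d\psi_j|^{-2}d\psi_j\otimes K_j$ is bounded in $H^1$. The same is true for the primed quantities. One integration by parts against an $H^1$ test tensor yields $\|D_0\|_{H^{-1}}\leq C\la^{-1}$. Let $\mathcal P$ be the spectral projection of $\Lambda$ for the interval $[\vartheta\la,\la/\vartheta]$, with $\vartheta\in(0,1)$. Then
\[
\|(I-\mathcal P)D_0\|_{L_2}\leq\vartheta\la\|D_0\|_{H^{-1}}+\vartheta\la^{-1}\|D_0\|_{H^1}\leq C\vartheta.
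\]
By \eqref{LB}, we can fix $\vartheta$ so small that $\|\mathcal PD_0\|_{L_2}\geq c_2/2$.

Since $q>s-1$, it follows from \eqref{DD} that
\[
\|\mathcal P(D_1+D_2)\|_{L_2}\leq C\la^{1-q}+C\la^{3/2-s}=o(\la^{2-s}).
\]
Therefore, for large $\la$,
\[
\|D\|_{H^{r-2}}\geq c\la^{r-2}\|\mathcal PD\|_{L_2}\geq c\rho\la^{r-s}.
\]
The sequences of slices were arbitrary, so this and \eqref{GA} prove \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1}]
(i) The data $z_\la$ and $z'_\la$ belong to $\cU_\e$ for large $\la$. Given a small $d$, we apply \eqref{A2} with $\la=\lceil C/d\rceil$, where $C$ is the constant in \eqref{A1}.

(ii) Suppose that $\Psi$ is uniformly continuous. It is then continuous at $z_0$, so after decreasing $\e$ the first two conditions in \eqref{ADM} hold for all $z\in\cU_\e$. As $s>n/2+1$, the tensors $\tilde k$ are uniformly bounded. We show that the normals are bounded as well.

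Each slice is a spacelike graph over $\Sigma$, and so it has bounded slope. At a point where $t$ is maximal, $\nu$ is the unit normal of a level set of $t$, which is bounded. Join this point to any other point of the slice by the lift of a minimizing geodesic of $\gamma_0$. The lifted curve has bounded length both in $M$ and in the induced metric. Since $g[z]$ is bounded in $C^1$, a parallel orthonormal frame along the curve remains bounded. In that frame $\nu$ moves in the unit hyperboloid, with speed at most $|\tilde k|_{\tilde\gamma}$ per unit of induced length. Hence $|\nu|\leq C$. The slices are thus $A$-admissible for some $A$, and (i) with $r=s$ contradicts uniform continuity.

(iii) By Theorem \ref{T:1}, the solutions with data in $\cU_\e$ are bounded in $C([0,T],H^s)\cap C^1([0,T],H^{s-1})$ when $\e$ is small. The difference $v$ of two of them satisfies a linear wave equation whose source is bounded in $H^{s-2}$ by $C(\|v\|_{H^{s-1}}+\|\p_tv\|_{H^{s-2}})$. The linear energy estimate, cf. \cite{HKM77,Ta91}, gives the usual bound
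\[
\|\Psi(z)-\Psi(z')\|_{X^{s-1}}\leq C\|z-z'\|_{X^{s-1}}.
\]
Interpolating with the bound on $\Psi$ in $X^s$, we obtain $\mu_r(d)\leq Cd^{s-r}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM03}
L.~Andersson and V.~Moncrief.
\newblock Elliptic-hyperbolic systems and the Einstein equations.
\newblock {\em Ann. Henri Poincar\'e}, 4:1--34, 2003.

\bibitem{An90}
S.~B. Angenent.
\newblock Nonlinear analytic semiflows.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem{BCS05}
R.~Beig, P.~T. Chru\'sciel, and R.~Schoen.
\newblock KIDs are non-generic.
\newblock {\em Ann. Henri Poincar\'e}, 6:155--194, 2005.

\bibitem{Bo70}
A.~Bonami.
\newblock \'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\newblock {\em Ann. Inst. Fourier}, 20(2):335--402, 1970.

\bibitem{CB69}
Y.~Choquet-Bruhat.
\newblock Construction de solutions radiatives approch\'ees des \'equations d'Einstein.
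\newblock {\em Comm. Math. Phys.}, 12:16--35, 1969.

\bibitem{CB09}
Y.~Choquet-Bruhat.
\newblock {\em General Relativity and the Einstein Equations}.
\newblock Oxford University Press, Oxford, 2009.

\bibitem{EM70}
D.~G. Ebin and J.~Marsden.
\newblock Groups of diffeomorphisms and the motion of an incompressible fluid.
\newblock {\em Ann. of Math.}, 92:102--163, 1970.

\bibitem{EL17}
B.~Ettinger and H.~Lindblad.
\newblock A sharp counterexample to local existence of low regularity solutions to Einstein equations in wave coordinates.
\newblock {\em Ann. of Math.}, 185:311--330, 2017.

\bibitem{FM73}
A.~E. Fischer and J.~E. Marsden.
\newblock Linearization stability of the Einstein equations.
\newblock {\em Bull. Amer. Math. Soc.}, 79:997--1003, 1973.

\bibitem{HKM10}
A.~A. Himonas, C.~Kenig, and G.~Misio{\l}ek.
\newblock Non-uniform dependence for the periodic CH equation.
\newblock {\em Comm. Partial Differential Equations}, 35:1145--1162, 2010.

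\bibitem{HM10}
A.~A. Himonas and G.~Misio{\l}ek.
\newblock Non-uniform dependence on initial data of solutions to the Euler equations of hydrodynamics.
\newblock {\em Comm. Math. Phys.}, 296:285--301, 2010.

\bibitem{HKM77}
T.~J.~R. Hughes, T.~Kato, and J.~E. Marsden.
\newblock Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity.
\newblock {\em Arch. Rational Mech. Anal.}, 63:273--294, 1977.

\bibitem{HL24}
C.~Huneau and J.~Luk.
\newblock High-frequency solutions to the Einstein equations.
\newblock arXiv:2404.07659, 2024.

\bibitem{Ka75}
T.~Kato.
\newblock The Cauchy problem for quasi-linear symmetric hyperbolic systems.
\newblock {\em Arch. Rational Mech. Anal.}, 58:181--205, 1975.

\bibitem{KT17}
B.~L. Keyfitz and F.~T{\i}\u{g}lay.
\newblock Nonuniform dependence on initial data for compressible gas dynamics: the periodic Cauchy problem.
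\newblock arXiv:1611.05840, 2016.

\bibitem{KRS15}
S.~Klainerman, I.~Rodnianski, and J.~Szeftel.
\newblock The bounded $L^2$ curvature conjecture.
\newblock {\em Invent. Math.}, 202:91--216, 2015.

\bibitem{KT05}
H.~Koch and N.~Tzvetkov.
\newblock Nonlinear wave interactions for the Benjamin--Ono equation.
\newblock {\em Int. Math. Res. Not.}, 2005(30):1833--1847, 2005.

\bibitem{KLU18}
Y.~Kurylev, M.~Lassas, and G.~Uhlmann.
\newblock Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations.
\newblock {\em Invent. Math.}, 212:781--857, 2018.

\bibitem{Ma14}
B.-V. Matioc.
\newblock Non-uniform continuity of the semiflow map associated to the porous medium equation.
\newblock arXiv:1401.1115, 2014.

\bibitem{Mi02}
G.~Misio{\l}ek.
\newblock Classical solutions of the periodic Camassa--Holm equation.
\newblock {\em Geom. Funct. Anal.}, 12:1080--1104, 2002.

\bibitem{Mo75}
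V.~Moncrief.
\newblock Spacetime symmetries and linearization stability of the Einstein equations. I.
\newblock {\em J. Math. Phys.}, 16:493--498, 1975.

\bibitem{Ta91}
M.~E. Taylor.
\newblock {\em Pseudodifferential Operators and Nonlinear PDE}.
\newblock Birkh\"auser, Boston, 1991.

\bibitem{To22}
A.~Touati.
\newblock Geometric optics approximation for the Einstein vacuum equations.
\newblock arXiv:2206.12318, 2022.

\end{thebibliography}
\end{document}
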